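\documentclass[twocolumn,amsmath,amssymb,pra,aps]{revtex4-1}

\newcommand{\mr}{\mathrm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Exact effect of weak speckle disorder on the superfluid transition in a two-dimensional Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study theoretically how a weak speckle potential modifies the coherence of a two-dimensional (2D) Bose gas across the Berezinskii-Kosterlitz-Thouless (BKT) transition. In the classical-field description, we prove that the disorder-averaged first order correlation function lies between those of two clean gases, at all distances and for any system size. In both gases, the interaction is reduced by the covariance of the disorder divided by the temperature. If the clean compressibility is finite, their chemical potentials differ only at third order in the disorder strength. At second order, the emergence of coherence is therefore displaced but not broadened. For microscopically correlated disorder and weak interactions, the known properties of the clean gas then give the critical density, entropy and chemical potential, as well as the momentum distribution, with no adjustable parameter.
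\end{abstract}

\maketitle

The response of a superfluid to a random environment is a problem common to helium films, thin superconductors and ultracold atoms \cite{Fisher89,Sanchez10}. In 2D, superfluidity appears through the BKT transition \cite{BKT}. The Harris criterion \cite{Harris74} suggests that weak disorder preserves the nature of this transition. It does not say how far the transition moves, nor how the coherence of the gas changes around it.

These questions can be addressed with atoms in a laser speckle \cite{Allard12,Beeler12}. Allard {\it et al.} \cite{Allard12} measured the momentum distribution of a trapped 2D gas in a speckle correlated on the scale of the thermal de Broglie wavelength $\lambda_\mr{dB}$ and of the healing length $\xi$. With a moderate disorder, coherence still appeared abruptly, but at a lower entropy. With a strong disorder, it grew much more slowly. No theory was available for comparison.

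Three approaches have since been followed. For smooth disorder, the local density approximation has been combined with a percolation criterion \cite{Bourdel12}. Quantum Monte-Carlo simulations \cite{Carleo13} have found a BKT transition whose critical chemical potential is shifted by the mean potential $\overline{V}$, within numerical accuracy. Finally, Bogoliubov theory gives the normal density created by disorder \cite{Huang92,Muller26}, and Bertoli {\it et al.} \cite{Bertoli18} have inserted it in the Nelson-Kosterlitz relation to estimate the critical line. This last step is not controlled, because the transition lies in the fluctuation region, where the Bogoliubov expansion has no small parameter.

Rigorous results concern mostly XY models. The algebraic phase exists on percolation clusters \cite{Dario23}. Pei \cite{Pei26} has recently bounded the correlations of diluted models from below by those of a clean model, and deduced that weak dilution preserves this phase at every temperature below the clean transition. We know of no comparison that is sharp enough, from both sides, to determine the shift of the BKT transition.

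In this letter, we establish such a comparison for a Bose field in a speckle potential. To second order in $\overline{V}$, the disordered gas is equivalent to a clean gas with a weaker interaction. The error bound does not depend on the distance or on the system size, and thus remains valid through the transition. The idea that averaging over disorder generates an attraction is familiar from the replica method \cite{Lopatin02} and from Morita's constrained annealing \cite{Morita64}. Our contribution is to prove that it gives the exact leading effect on quenched correlations, critical fluctuations included. The proof combines Ginibre's duplicated variables \cite{Ginibre70}, Gaussian interpolation \cite{Guerra02}, and a comparison of derivatives in the spirit of \cite{Aizenman91}.

Near the BKT transition, a weakly interacting gas is described by a classical field \cite{Prokofev01,Prokofev02}. We divide space into a finite number of square cells of side $a$, with a complex amplitude $\psi_x$ and an occupation $n_x=|\psi_x|^2$ in cell $x$. In units of $k_\mr{B}T$, the energy is
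\begin{equation}
H=J\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_x\Big[\frac{u}{2}n_x^2+(V_x-\mu_x)n_x\Big].
\label{H}
\end{equation}
Here $J=\lambda_\mr{dB}^2/4\pi a^2$ and $u=\tilde g\lambda_\mr{dB}^2/2\pi a^2$, where $g=\hbar^2\tilde g/m$ is the coupling constant. The local chemical potential $\mu_x$ may include a trap. We restrict the occupations to $n_x\le R$. This cutoff is finite but arbitrary, and we regard it, like $a$, as part of the short-distance regularization. We show below how to remove it when the cells are uncorrelated.

The speckle potential is $V_x=v\,w_x$, with $v=\overline{V}/k_\mr{B}T$ and $w_x=|\varepsilon_x|^2$. The light field $\varepsilon$ is a circular complex Gaussian field with $\E[\varepsilon_x\varepsilon_y^*]=K_{xy}$ and $K_{xx}=1$, where $\E$ is the disorder average. The covariance of the potential is $C_{xy}=v^2|K_{xy}|^2$. We set
\begin{equation}
A=\max_x\sum_y|K_{xy}|,\quad \gamma=\max_x\sum_yC_{xy}\le v^2A.
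\end{equation}
The number $A$ measures the area of a speckle grain in cells. The speckle may be anisotropic, and $v$ may have either sign.

We consider the observables $f=\sum_{xy}P_{xy}\,\mr{Re}(\psi_x^*\psi_y)$ with $P_{xy}\ge0$. They include the density, the first order correlation function $g_1(x,y)=\av{\psi_x^*\psi_y}$, and the number of atoms at $k=0$ or in a Gaussian window around it. Thermal averages are written $\av{\cdot}$, and $\av{f;h}=\av{fh}-\av{f}\av{h}$.

Let $\rho_y=\E\av{n_y}$ be the mean density profile of the disordered gas. We compare this gas with the clean gas
\begin{align}
H^\mr{eff}_\nu={}&J\sum_{\langle xy\rangle}|\psi_x-\psi_y|^2+\sum_x\Big[\frac{u}{2}n_x^2-\nu_xn_x\Big]\nonumber\\
&-\frac12\sum_{xy}C_{xy}n_xn_y,\label{Heff}\\
\nu_x={}&\mu_x-v-\sum_yC_{xy}\rho_y.\label{nu}
\end{align}
We write $\av{\cdot}^\mr{eff}_{\nu+\eta}$ for its averages when all the $\nu_x$ are shifted by $\eta$. Its density response is measured by
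\begin{equation}
\Delta=\max_y\big[\av{n_y}^\mr{eff}_{\nu+b}-\av{n_y}^\mr{eff}_{\nu-b}\big],\quad b=15Rv^2A.
\end{equation}
Our main result is the following. {\it If $R|v|A\le1/12$, then for every observable $f$ of the above form,}
\begin{gather}
\av{f}^\mr{eff}_{\nu-\delta}\le\E\av{f}\le\av{f}^\mr{eff}_{\nu+\delta},\label{main}\\
\delta=\gamma\Delta+9R^2A^2|v|^3.\label{delta}
\end{gather}
There is no condition on $J$, $u$, $\mu_x$ or the size of the system. Note that $\Delta\le R$, so that $\delta\le\frac74Rv^2A<b$.

The proof has four steps. The first one shows that the response of $\av{f}$ to a local potential depends only moderately on the rest of the potential. Consider any energy of the form
\begin{equation}
-\sum_{xy}\Big[J_{xy}\mr{Re}(\psi_x^*\psi_y)+\frac{W_{xy}}{2}n_xn_y\Big]+\sum_xU_x(n_x),
\label{class}
\end{equation}
with $J_{xy},W_{xy}\ge0$ and arbitrary continuous $U_x$. All the gases used below are of this type. Take two independent copies $\psi$ and $\psi'$, with joint average $\avv{\cdot}$, and set $s_x=n_x+n_x'$ and $d_x=n_x-n'_x$. We claim that
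\begin{equation}
\avv{(f-f')\,d_x\,\Theta}\ge0
\label{pos}
\end{equation}
for every bounded function $\Theta\ge0$ of the sums $s_y$.

For $\Theta=1$ this is Ginibre's inequality, and his argument extends as follows. Write $\psi_x=r_xe^{i(\alpha_x-\beta_x)}$ and $\psi'_x=r'_xe^{i(\alpha_x+\beta_x)}$. Integrating uniformly over $\alpha_x$ and $\beta_x$ is the same as integrating uniformly over the two phases. With $p_x=r_x+r_x'$, $q_x=r_x-r_x'$, $\alpha_{xy}=\alpha_x-\alpha_y$ and $\beta_{xy}=\beta_x-\beta_y$, one has
\begin{align}
&\mr{Re}(\psi_x^*\psi_y)+\mr{Re}(\psi_x'^*\psi'_y)\nonumber\\
&\quad=\tfrac12(p_xp_y+q_xq_y)\cos\alpha_{xy}\cos\beta_{xy}\nonumber\\
&\qquad+\tfrac12(p_xq_y+q_xp_y)\sin\alpha_{xy}\sin\beta_{xy}.
\end{align}
The difference of the two real parts is given by the same expression with the two prefactors exchanged. Moreover, $d_x=p_xq_x$ and $n_xn_y+n'_xn'_y=(s_xs_y+d_xd_y)/2$.

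We expand the Boltzmann factor in powers of the hopping terms and of the terms $d_xd_y$. The left side of Eq.~(\ref{pos}) becomes a convergent sum with non-negative coefficients. Each integrand is a product of three factors: a monomial in the $p_y$ and $q_y$, a function $F(\alpha)F(\beta)$ with $F$ real, and a non-negative radial weight, which contains $\Theta$. The angular integral is a square. The radial weight is invariant under the exchange $r_y\leftrightarrow r'_y$ in any single cell, which reverses $q_y$ only. The radial integral thus vanishes if some $q_y$ has an odd power, and is non-negative otherwise. This proves Eq.~(\ref{pos}).

Define the response $I_x=\av{f;n_x}=\frac12\avv{(f-f')d_x}\ge0$. Equation~(\ref{pos}) implies that, for a function $\Theta(s)$ of any sign, $|\frac12\avv{(f-f')d_x\Theta}|\le I_x\sup|\Theta|$. With $X_y=2\av{n_y}-s_y$, differentiation gives
\begin{align*}
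\frac{\partial I_x}{\partial V_y}&=\tfrac12\avv{(f-f')d_xX_y},\\
\frac{\partial^2 I_x}{\partial V_y\partial V_z}&=\tfrac12\avv{(f-f')d_x\,(X_yX_z-2\av{n_y;n_z})},\\
\av{f;n_xn_y}&=\tfrac14\avv{(f-f')(d_xs_y+d_ys_x)},
\end{align*}
where the last line is an algebraic identity. Since $0\le s_y\le2R$, $|X_y|\le2R$ and $|\av{n_y;n_z}|\le R^2/4$, we obtain
\begin{gather}
\Big|\frac{\partial I_x}{\partial V_y}\Big|\le3RI_x,\qquad\Big|\frac{\partial^2I_x}{\partial V_y\partial V_z}\Big|\le(3R)^2I_x,\label{harnack}\\
0\le\av{f;n_xn_y}\le R\,(I_x+I_y).\label{pair}
\end{gather}
These are {\it relative} bounds. They remain useful however small $f$ is, and however large the susceptibility $\sum_xI_x$ becomes at the transition.

The second step deals with the statistics of the speckle. We call a bounded function $\Phi(w)\ge0$ of the intensities $L$-regular if $|\partial_y\Phi|\le L\Phi$ and $|\partial_y\partial_z\Phi|\le L^2\Phi$, where $\partial_y=\partial/\partial w_y$. The product of an $L$-regular and an $L'$-regular function is $(L+L')$-regular. Two successive Gaussian integrations by parts give
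\begin{align}
\E[(w_x-1)\Phi]&=\sum_yK_{xy}\,\E[\varepsilon_x^*\varepsilon_y\,\partial_y\Phi]\label{ibp1}\\
&=\sum_y|K_{xy}|^2\,\E[\partial_y\Phi]+\mathcal R_x,\label{ibp2}
\end{align}
with $\mathcal R_x=\sum_{yz}K_{xy}K_{zx}\E[\varepsilon_y\varepsilon_z^*\partial_y\partial_z\Phi]$. Let $M=\max_x\E[w_x\Phi]$, and assume $LA\le1/2$. Because $|\varepsilon_x\varepsilon_y|\le(w_x+w_y)/2$, Eq.~(\ref{ibp1}) yields $M\le\E\Phi+LAM$, hence $M\le2\,\E\Phi$. It follows that
\begin{equation}
|\E[(w_x-1)\Phi]|\le2LA\,\E\Phi,\quad|\mathcal R_x|\le2L^2A^2\,\E\Phi.
\label{speckle}
\end{equation}

In the third step, we connect the two gases and obtain a rough comparison. For $0\le t\le1$ and $\eta=\pm\delta$, let $H_t=H^\mr{eff}_\nu+Q_t$, with $N=\sum_xn_x$ and
\begin{align}
Q_t={}&tv\sum_x(w_x-1)n_x-(1-t^2)\eta N\nonumber\\
&+t^2\sum_{xy}C_{xy}\Big(\frac{n_xn_y}{2}-\rho_yn_x\Big).
\end{align}
Then $H_0=H^\mr{eff}_{\nu+\eta}$, and $H_1=H$ by Eq.~(\ref{nu}). We claim that, for every $3R|v|$-regular weight $h(w)$,
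\begin{equation}
\av{f}^\mr{eff}_{\nu-b}\,\E h\le\E[h\av{f}_t]\le\av{f}^\mr{eff}_{\nu+b}\,\E h.
\label{rough}
\end{equation}

To see this, fix $t$ and $h$, and consider the energies $H^\mr{eff}_\nu+\tau Q_t-(1-\tau)\zeta N$ for $0\le\tau\le1$. They are of the form (\ref{class}), with $W=(1-\tau t^2)C$. Along this path,
\begin{equation}
\frac{d}{d\tau}\E[h\av{f}]=-\E[h\av{f;Q_t}]-\zeta\sum_x\E[hI_x].
\label{dtau}
\end{equation}
By Eq.~(\ref{harnack}), $hI_x$ is $6R|v|$-regular, and $6R|v|A\le1/2$ by assumption. We bound the three terms of $Q_t$ using Eq.~(\ref{speckle}), $|\eta|=\delta$, and Eq.~(\ref{pair}) together with $0\le\rho_y\le R$:
\begin{equation*}
|\E[h\av{f;Q_t}]|\le(12Rv^2A+\delta+\gamma R)\sum_x\E[hI_x].
\end{equation*}
The prefactor is at most $b$. The derivative (\ref{dtau}) is therefore non-positive for $\zeta=b$ and non-negative for $\zeta=-b$, which proves Eq.~(\ref{rough}).

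We now apply Eq.~(\ref{rough}) twice to the observable $n_y$. We first take $t=1$ and $h=1$. We then take any $t$, and choose for $h$ the response $I_x$ of the original observable $f$ in the gas $H_t$. Both $\rho_y$ and the weighted mean of $\av{n_y}_t$ lie in the same interval, of length at most $\Delta$. Hence
\begin{equation}
\big|\E[(\rho_y-\av{n_y}_t)I_x]\big|\le\Delta\,\E I_x.
\label{decouple}
\end{equation}
In other words, the disorder configurations that dominate the response at $x$ have a nearly typical density.

The last step is to differentiate with respect to $t$:
\begin{align}
\frac{d\av{f}_t}{dt}={}&-v\sum_x(w_x-1)I_x-2t\eta\sum_xI_x\nonumber\\
&-t\sum_{xy}C_{xy}\big(\av{f;n_xn_y}_t-2\rho_yI_x\big).
\end{align}
We average the first term using Eq.~(\ref{ibp2}) with $\Phi=I_x$, for which
\begin{equation*}
\partial_yI_x=-tv\big(\av{f;n_xn_y}_t-\av{n_y}_tI_x-\av{n_x}_tI_y\big).
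\end{equation*}
The terms $\av{f;n_xn_y}_t$ cancel exactly. As $C$ is symmetric, we are left with
\begin{align}
\frac{d\,\E\av{f}_t}{dt}={}&2t\sum_{xy}C_{xy}\,\E[(\rho_y-\av{n_y}_t)I_x]\nonumber\\
&-v\sum_x\mathcal R_x-2t\eta\sum_x\E I_x.
\end{align}
The function $I_x$ is $3Rt|v|$-regular, so that Eq.~(\ref{speckle}) gives $|v\mathcal R_x|\le18t^2R^2A^2|v|^3\E I_x$. With Eq.~(\ref{decouple}), the sum of the first two terms is at most $2t\delta\sum_x\E I_x$ in modulus. Thus $\E\av{f}_t$ is non-increasing for $\eta=\delta$ and non-decreasing for $\eta=-\delta$. Comparing $t=0$ with $t=1$ completes the proof of Eq.~(\ref{main}).

A first consequence requires no further assumption. By Eq.~(\ref{pair}), the attraction in $H^\mr{eff}_\nu$ increases $\av{f}$, but by no more than a shift $\gamma R$ of the chemical potential. The disordered gas therefore lies between two clean gases with the bare contact interaction and chemical potentials $\mu-v\pm3Rv^2A$. For the model (\ref{H}), this proves the rule $\mu_c(\overline{V})\approx\mu_c(0)+\overline{V}$ observed numerically in \cite{Carleo13}, with an error of second order.

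To resolve this second order, consider a uniform gas with periodic boundary conditions and a stationary speckle. Suppose that the compressibility $\partial\av{n}^\mr{eff}_\nu/\partial\nu$ is bounded by a constant $\chi$ in the range considered, uniformly in the system size. This hypothesis involves only a clean gas. It is the known behavior at a BKT transition, for which $\chi\sim1/u$ at weak coupling \cite{Prokofev02,Yefsah11}. Then $\Delta\le2b\chi$, and
\begin{equation}
\delta\le9R^2A^2|v|^3+30\chi RA^2v^4.
\label{delta2}
\end{equation}
Taking $f=n_x$ in Eq.~(\ref{main}) shows that the densities of the two clean gases differ from $\rho$ by at most $2\chi\delta$. Let $\rho_c$ be the density above which the population of $k=0$ diverges with the system size. We obtain
\begin{equation}
|\rho_c-\rho_c^\mr{eff}|\le2\chi\delta=O(|v|^3).
\label{rhoc}
\end{equation}
Outside this narrow window, $\E g_1$ inherits from the clean gases an exponential upper bound on the normal side, and algebraic upper and lower bounds on the superfluid side. The onset of coherence is displaced at order $v^2$, whereas any rounding is at most of order $|v|^3$.

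For independent cells, a similar comparison holds with $R=\infty$. Let the $V_x$ be independent and identically distributed in $[V_1,V_2]$, and let $\rho_1$ and $\rho_2$ be the densities of the uniform gas in the constant potentials $V_1$ and $V_2$. Ginibre's inequality does not need the cutoff, so that $\av{f}$ and $\av{n_x}$ decrease with each $V_y$. If $Z$ is the partition function, the weight $Z\exp(\varrho\sum_xV_x)$ is then increasing for $\varrho=\rho_1$ and decreasing for $\varrho=\rho_2$. Averaging $\av{f}$ with this weight yields its value in a clean gas with the additional local energy $-\ln\E e^{-V(n-\varrho)}$. Since increasing functions of independent variables are positively correlated \cite{Harris60}, this clean gas gives a lower bound on $\E\av{f}$ for $\varrho=\rho_1$, and an upper bound for $\varrho=\rho_2$.

For a repulsive speckle, the lower bound applies directly with $V_1=0$ if $v\rho_1<1$. The upper bound applies after truncating $V$ at $V_2=3v\ln(1/v)$, which can only increase $\av{f}$. In both cases, the additional energy is $v(n-\varrho)-v^2(n-\varrho)^2/2+O(v^3)$ at fixed $n$. We recover the attraction and the shift of Eqs.~(\ref{Heff}) and (\ref{nu}).

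We now turn to explicit predictions for $\tilde g\ll1$ and a correlation length much smaller than $\xi$. From here on, we rely on the universality of the weakly interacting gas \cite{Prokofev01,Prokofev02}, which is well tested but is not a mathematical theorem. The long-wavelength properties depend only on the coupling at zero momentum. The short-wavelength modes, on a lattice or in the quantum gas, add ideal-gas contributions to the density and to the mean field. In terms of the phase space density $D=n\lambda_\mr{dB}^2$, the clean gas obeys
\begin{equation}
\lambda_\mr{dB}^2\,g_1(r)=G\big(\sqrt{\tilde g}\,r/\lambda_\mr{dB},\,D-\ln(380/\tilde g)\big)
\end{equation}
for $r\gg\lambda_\mr{dB}$, with a universal function $G$. The transition occurs when the second argument vanishes, at the chemical potential $\mu_c^0=(\tilde gk_\mr{B}T/\pi)\ln(13.2/\tilde g)$.

For a covariance $\overline{V}^2\exp(-x^2/2\sigma_x^2-y^2/2\sigma_y^2)$, the coupling of the gas (\ref{Heff}) is $\tilde g(1-\kappa)$, with
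\begin{equation}
\kappa=\frac{\gamma}{u}=\frac{4\pi^2}{\tilde g}\,\frac{\sigma_x\sigma_y}{\lambda_\mr{dB}^2}\Big(\frac{\overline{V}}{k_\mr{B}T}\Big)^2.
\end{equation}
To first order in $\kappa$, Eq.~(\ref{main}) then gives
\begin{gather}
\lambda_\mr{dB}^2\,\E g_1(r)=G\big(\sqrt{\tilde g(1-\kappa)}\,r/\lambda_\mr{dB},\,D-D_c\big),\label{scaling}\\
D_c=\ln(380/\tilde g)+\kappa.\label{Dc}
\end{gather}
We have neglected relative corrections of order $\tilde g$ and $\sigma_{x,y}^2/\xi^2$, up to logarithms. For $a\sim\sigma_{x,y}\sim\lambda_\mr{dB}$, a cell typically holds of order $D_c$ atoms, and a cutoff $R=D_c^3$ is almost never reached. Equations~(\ref{delta2}) and (\ref{rhoc}) bound the error on $D_c$ by terms of order $R\kappa^2$ and $R^2\kappa^{3/2}\tilde g^{1/2}$. The range of $\kappa$ that we control thus shrinks only logarithmically as $\tilde g\to0$.

Equation~(\ref{scaling}) can be checked far from the transition. Deep in the superfluid, the thermal normal density is $\lambda_\mr{dB}^{-2}\ln(k_\mr{B}T/gn)$. Replacing $g$ by $g(1-\kappa)$ adds $\kappa/\lambda_\mr{dB}^2$, which is precisely the 2D Huang-Meng term \cite{Huang92}. At the transition, the estimate of Bertoli {\it et al.} (Eq.~(23) of \cite{Bertoli18}) amounts to $D_c+\ln D_c=\kappa+\mr{const}$. Its slope $dD_c/d\kappa=D_c/(D_c+1)$ is right to leading logarithmic order. We find that the exact slope is 1, and that the same shift applies to the whole correlation function.

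In particular, the population of $k=0$ is the clean function of $D-D_c$, multiplied by $1+\kappa$. On the dilute side, where it grows as $e^D$, the shift and the prefactor cancel. Close to the transition, where it grows much faster, the shift dominates and coherence is reduced. The spectra of \cite{Allard12} show the same pattern. The factor $1/\tilde g$ in $\kappa$ is specific to 2D. In 3D, the clean critical density is linear in $g$ \cite{Baym99}, and the same replacement gives a shift that stays finite as $g\to0$.

The critical entropy follows from Eq.~(\ref{Dc}). In the uniform degenerate gas, the entropy is carried by the nearly ideal thermal modes, and equals $\pi^2k_\mr{B}/3D$ per particle. The direct effect of disorder on these modes is of order $\kappa\tilde g$, up to logarithms, and can be neglected. The transition thus moves to a lower entropy per particle, by
\begin{equation}
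\delta S_c=-\frac{\pi^2\kappa}{3D_c^2}\,k_\mr{B}.
\end{equation}

We finally compute the critical chemical potential for $\sigma_x=\sigma_y=\sigma$. The direct mean field of the attraction, $-\kappa gn$, is canceled by the last term of Eq.~(\ref{nu}). Its exchange mean field is $-\kappa gn_\sigma$, where $n_\sigma=\int e^{-k^2\sigma^2/2}n(k)\,d^2k/(2\pi)^2$. Because the disorder is static, $n(k)$ is here the classical occupation, also in the quantum gas. Adding the contact mean field and the universal fluctuation term gives
\begin{equation*}
\mu_c=\overline{V}+2gn_c-\kappa gn_\sigma+(1-\kappa)\frac{\tilde gk_\mr{B}T}{\pi}\ln\frac{13.2}{380}.
\end{equation*}
The difference $n_c-n_\sigma$ involves only ideal modes. For an ideal gas with $\mu\to0^-$, one has $n\lambda_\mr{dB}^2=\ln(k_\mr{B}T/|\mu|)$ and $n_\sigma\lambda_\mr{dB}^2=\ln(\hbar^2/m\sigma^2|\mu|)-\gamma_\mr{E}$, where $\gamma_\mr{E}$ is Euler's constant. Hence $(n_c-n_\sigma)\lambda_\mr{dB}^2=\ln(2\pi\sigma^2/\lambda_\mr{dB}^2)+\gamma_\mr{E}$. Using Eq.~(\ref{Dc}), we find
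\begin{equation}
\mu_c=\mu_c^0+\overline{V}+\frac{m\sigma^2\overline{V}^2}{\hbar^2}\ln\Big(c\,\tilde g\,\frac{\sigma^2}{\lambda_\mr{dB}^2}\Big),
\label{muc}
\end{equation}
with $c=2\pi e^{2+\gamma_\mr{E}}\times380/13.2^2=180\pm11$. The uncertainty comes from the clean constants of \cite{Prokofev01}.

In conclusion, we have proved that a classical Bose field in a weak speckle potential has, to second order, the same density and first order coherence as a clean gas with a reduced interaction. This holds for any correlation length, in a trap, and through the BKT transition. For microscopically correlated disorder, it turns the observation that coherence emerges steeply, but at a lower entropy, into a quantitative law. Our results are limited to weak disorder. They do not determine the critical exponents inside the window (\ref{rhoc}), and they do not address the Bose glass. The moderate disorder of \cite{Allard12} already corresponds to $\kappa\approx50$ and $\sigma\sim\xi$, so that the comparison with these data is only qualitative. Equations~(\ref{scaling})--(\ref{muc}) could be tested with a finer and weaker speckle, in a box trap or in a quantum Monte-Carlo simulation.

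\end{document}
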